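\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\Dm}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\modes}{\langle M\rangle}
\newcommand{\pclf}{\mathrm{pclf}}

\begin{document}
\title{On Comparing Path-Complete Lyapunov Functions:
A Short Proof in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Philippe, Athanasopoulos, Angeli and Jungers proved that a linear
program decides whether fixed conic combinations turn every
Path-Complete Lyapunov function for one graph into one for another
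graph. We give a short, self-contained proof of this theorem. It rests
on one observation: when the violation of the linear program is
minimized in the least-squares sense, the optimality conditions are the
Lyapunov inequalities of the first graph for a system in the plane.
The proof invokes no duality theorem and no auxiliary lemma. It also
shows that planar systems suffice for the comparison, and this
dimension is optimal. We include a direct proof of the same authors'
min-max formula for a common Lyapunov function.
\end{abstract}
\begin{IEEEkeywords}
Switching systems, Path-Complete Lyapunov functions, conservativeness,
linear programming, least squares.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{S}{witching} between finitely many linear maps can
produce dynamics that are hard to analyze \cite{Li,Ju}. Given matrices
$\A=(A_1,\ldots,A_M)$, consider the system
\begin{equation}
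x(t+1)=A_{\sigma(t)}x(t),
\label{eq:system}
\end{equation}
where the mode $\sigma(t)\in\{1,\ldots,M\}$ may change arbitrarily at
each step. No algorithm decides whether all its trajectories are
bounded \cite{BT}, so one relies on sufficient conditions.

The classical one is the existence of a \emph{common Lyapunov
function}: a continuous, positive definite and radially unbounded
function that no mode increases. Quadratic candidates are easy to
search for, but they miss some stable systems. One can do better with
several quadratic functions tied together by inequalities. Ahmadi et
al.\ \cite{AJPR} record these inequalities as the edges of a labeled
graph, and call the resulting certificates \emph{Path-Complete Lyapunov
functions}.

Philippe, Athanasopoulos, Angeli and Jungers \cite{PAAJ}, building on
their conference papers \cite{HSCC17,CDC17}, settled two questions about
these certificates.

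\noindent\textbf{Q1: }\emph{How can the pieces be merged into a single
Lyapunov function?}\\
Their answer \cite[Theorem III.8]{PAAJ} is a minimum of maxima of the
pieces. This is the easier result, and we prove it in a few lines in
Section~\ref{sec:clf}. The pointwise argument used there is known; see
\cite{HSCC17} and, for Bellman inequalities, Ninite et al.\
\cite[Theorem 1]{NBBJ}. We only index the maxima by words, which removes
the need for a separate proof that the observer graph is complete.

\noindent\textbf{Q2: }\emph{When do fixed conic combinations of the
pieces for one graph always satisfy the inequalities of another?}\\
Their answer \cite[Theorem IV.4]{PAAJ} is a linear program. This
comparison theorem is our main subject. Its proof in \cite{PAAJ} has
four stages. A lemma realizes positive vectors by systems of dimension
$M+1$. A proposition passes from global to pointwise inequalities. A
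second proposition turns these into an inclusion of polyhedral cones.
Finally, Farkas' lemma produces a solution of the linear program. We
are not aware of a later simplification of this proof.

In Section~\ref{sec:comparison} we replace the four stages by one
computation. We take the best least-squares attempt at solving the
linear program, and use its residuals as the coefficients of quadratic
forms on $\R^2$. Optimality says that these forms are a Path-Complete
Lyapunov function for the first graph. The inequality of the second
graph then says that the residuals are zero.

Two ingredients come from earlier work. Our planar system is the
one-mode case of the construction in \cite[Lemma IV.6]{PAAJ}. The use of
a least-squares residual as a certificate of infeasibility is a
classical route to Farkas' lemma; see Dax \cite{Dax}. What we add is the
identification of that residual with a Lyapunov function, which makes
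the intermediate statements unnecessary.

Later work has studied related orderings, by simulation \cite{PJ}, by
sum lifts for templates closed under addition \cite{DDJ22,DDJ23}, and by
composition lifts \cite{JJ}. None of the results cited above is used in
our proofs. Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}

We write $\modes=\{1,\ldots,M\}$, and $\one$ for a vector of ones.
Inequalities between vectors or matrices are entrywise, and so is the
positive part $t_+=\max(t,0)$. The norm is Euclidean.

A \emph{graph} $\G=(S,E)$ has a finite nonempty set of nodes $S$ and a
set of edges $E\subseteq S\times S\times\modes$. The edge $(s,d,\sigma)$
goes from $s$ to $d$ and has label $\sigma$. The edges with label
$\sigma$ form the set $E_\sigma$.

\begin{definition}[Path-Completeness]
A graph is \emph{Path-Complete} if every finite word over $\modes$ is
the sequence of labels of some directed path.
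\end{definition}

\begin{definition}[Path-Complete Lyapunov function]
Let $\G=(S,E)$ be a graph and let $\A$ consist of $M$ real $n\times n$
matrices. Let $V=(V_s)_{s\in S}$ be a column vector of positive definite
quadratic forms on $\R^n$, called \emph{pieces}. We write
$V\sim\pclf(\G,\A)$ if
\begin{equation}
\forall (s,d,\sigma)\in E,\ \forall x\in\R^n:\quad
V_d(A_\sigma x)\le V_s(x).
\label{eq:pclf}
\end{equation}
When $\G$ is Path-Complete, such a $V$ is a \emph{Path-Complete Lyapunov
function} (PCLF).
\end{definition}

\section{Merging the Pieces}
\label{sec:clf}

For a word $w$, let $S_w$ be the set of nodes at which some path labeled
$w$ ends. For the empty word, $S_w=S$. Thus
\begin{equation}
S_{w\sigma}=\{d \mid (s,d,\sigma)\in E \text{ for some } s\in S_w\}.
\label{eq:post}
\end{equation}

\begin{definition}[Observer graph]
The \emph{observer graph} of $\G$ is generated from the set $S$ by the
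rule \eqref{eq:post}. Its node set $S^{obs}$ consists of the nonempty
sets $S_w$, and its edges are the triples $(S_w,S_{w\sigma},\sigma)$
with $S_{w\sigma}\ne\emptyset$.
\end{definition}

\begin{theorem}[{\cite[Theorem III.8]{PAAJ}}]
\label{thm:clf}
If $\G$ is Path-Complete and $V\sim\pclf(\G,\A)$, then
\[
V^*(x)=\min_{Q\in S^{obs}}\ \max_{s\in Q}V_s(x)
\]
is a common Lyapunov function for System \eqref{eq:system}.
\end{theorem}

\begin{proof}
Since $V^*$ lies between the smallest and the largest piece, it is
positive definite and radially unbounded. It is clearly continuous.
Given $x$ and $\sigma$, let $S_w$ attain the minimum at $x$.
Path-Completeness gives $S_{w\sigma}\ne\emptyset$, so
$S_{w\sigma}\in S^{obs}$. By \eqref{eq:pclf} and \eqref{eq:post},
\[
V^*(A_\sigma x)\le\max_{d\in S_{w\sigma}}V_d(A_\sigma x)
\le\max_{s\in S_w}V_s(x)=V^*(x).\qedhere
\]
\end{proof}

\section{Comparing Two Graphs}
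\label{sec:comparison}

Throughout this section, $\G=(S,E)$ and $\G'=(S',E')$ are graphs with
labels in $\modes$. They need not be Path-Complete.

\begin{definition}[Conic ordering]
Let $C\in\R_{\ge0}^{|S'|\times|S|}$ satisfy
\begin{equation}
C\one\ge\one.
\label{eq:rows}
\end{equation}
We say that $\G\le_\Sigma\G'$ \emph{through $C$} if, in every dimension
and for all $\A$ and $V$,
\[
V\sim\pclf(\G,\A)\ \Longrightarrow\ CV\sim\pclf(\G',\A).
\]
We write $\G\le_\Sigma\G'$ if this holds for some such $C$.
\end{definition}

\begin{definition}[Source and destination matrices]
The matrices $\Sm^\sigma(\G)$ and $\Dm^\sigma(\G)$ have rows indexed by
$E_\sigma$ and columns indexed by $S$. In the row of the edge
$(s,d,\sigma)$, the first has a $1$ in column $s$ and the second has a
$1$ in column $d$. All other entries are zero.
\end{definition}

With this notation, \eqref{eq:pclf} asks that
$\Dm^\sigma(\G)V(A_\sigma x)\le\Sm^\sigma(\G)V(x)$ for all $\sigma$ and
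$x$. We can now state the comparison theorem. Its proof is given in
Subsection~\ref{sec:proof}.

\begin{theorem}[{\cite[Theorem IV.4]{PAAJ}}]
\label{thm:lp}
For each $C\in\R_{\ge0}^{|S'|\times|S|}$ satisfying \eqref{eq:rows},
statements a) and b) are equivalent.
\begin{itemize}
\item[a)] $\G\le_\Sigma\G'$ through $C$.
\item[b)] For every $\sigma\in\modes$ there is
$K_\sigma\in\R_{\ge0}^{|E'_\sigma|\times|E_\sigma|}$ with
\begin{align}
K_\sigma\Sm^\sigma(\G)&\le\Sm^\sigma(\G')C,\label{eq:lpS}\\
K_\sigma\Dm^\sigma(\G)&\ge\Dm^\sigma(\G')C.\label{eq:lpD}
\end{align}
\end{itemize}
Hence $\G\le_\Sigma\G'$ if and only if the linear program
\eqref{eq:rows}--\eqref{eq:lpD} has a nonnegative solution
$C,K_1,\ldots,K_M$.
\end{theorem}

\begin{example}
\label{ex:graphs}
Let $M=2$. Let $\G_1$ have nodes $a,b$ and edges $(a,a,1)$, $(a,b,1)$,
$(b,a,2)$, $(b,b,2)$. Let $\G_0$ have one node, with a loop for each
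label. Both graphs are Path-Complete. Take $\G=\G_1$, $\G'=\G_0$ and
$C=(c_a,c_b)$. For $K_1=(k_1,k_2)$, the constraints require
\[
k_1+k_2\le c_a,\qquad k_1\ge c_a,\qquad k_2\ge c_b,
\]
which forces $c_b=0$. Label $2$ forces $c_a=0$ in the same way. This
contradicts \eqref{eq:rows}, so $\G_1\not\le_\Sigma\G_0$.
\end{example}

\subsection{From residuals to Lyapunov functions}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:lp}]
\emph{b) $\Rightarrow$ a).} Let $V\sim\pclf(\G,\A)$. By \eqref{eq:rows},
the entries of $CV$ are positive definite quadratic forms. As $V$ and
$K_\sigma$ are nonnegative,
\begin{align*}
\Dm^\sigma(\G')CV(A_\sigma x)
&\le K_\sigma\Dm^\sigma(\G)V(A_\sigma x)\\
&\le K_\sigma\Sm^\sigma(\G)V(x)\le\Sm^\sigma(\G')CV(x).
\end{align*}

\emph{a) $\Rightarrow$ b).} We construct $K_\sigma$ row by row. Fix an
edge $(s',d',\sigma)\in E'$, and let $\alpha^\top$ and $\beta^\top$ be
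the rows $s'$ and $d'$ of $C$. Write $\Sm=\Sm^\sigma(\G)$ and
$\Dm=\Dm^\sigma(\G)$. A vector $k\in\R_{\ge0}^{|E_\sigma|}$ is a valid
row of $K_\sigma$ for this edge exactly when both residuals
\[
p=(\Sm^\top k-\alpha)_+,\qquad q=(\beta-\Dm^\top k)_+
\]
vanish. Choose $k\ge0$ to minimize
\[
\Phi(k)=\|p\|^2+\|q\|^2.
\]
A minimizer exists,\footnote{If $E_\sigma$ is empty, $k$ is the empty
vector and the argument is unchanged.} because $\Phi$ is continuous and
the inequality $k_e\le\alpha_s+p_s$, for $e=(s,d,\sigma)$, bounds its
sublevel sets.

The derivative of $(t_+)^2$ is $2t_+$, so
$\partial\Phi/\partial k_e=2(p_s-q_d)$. At the minimizer this is
nonnegative, and it is zero if $k_e>0$. Therefore
\begin{equation}
q_d\le p_s\quad\text{for all }(s,d,\sigma)\in E_\sigma,
\label{eq:opt}
\end{equation}
and $k^\top(\Sm p-\Dm q)=0$. Using $(t_+)^2=t\,t_+$, we get
\begin{equation}
\begin{aligned}
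\Phi(k)&=(\Sm^\top k-\alpha)^\top p+(\beta-\Dm^\top k)^\top q\\
&=\beta^\top q-\alpha^\top p.
\end{aligned}
\label{eq:gap}
\end{equation}

Now, on $\R^2$, let $A_\sigma x=(0,x_1)^\top$ and let all other modes be
zero. For $\varepsilon>0$ and $s\in S$, set
\begin{equation}
V_s(x)=(p_s+\varepsilon)x_1^2+(q_s+\varepsilon)x_2^2.
\label{eq:test}
\end{equation}
For an edge $(s,d,\sigma)$, \eqref{eq:opt} gives
$V_d(A_\sigma x)=(q_d+\varepsilon)x_1^2\le V_s(x)$. Edges with other
labels only ask that $0\le V_s(x)$. So $V\sim\pclf(\G,\A)$, and by a),
$CV$ satisfies the inequality of the edge $(s',d',\sigma)$. At
$x=(1,0)^\top$ this inequality is
\begin{equation}
\beta^\top(q+\varepsilon\one)\le\alpha^\top(p+\varepsilon\one).
\label{eq:last}
\end{equation}
Letting $\varepsilon\to0$ and using \eqref{eq:gap}, we find
$\Phi(k)\le0$. Hence $p=q=0$.
\end{proof}

\begin{remark}
Finding a row $k$ is a supply and demand problem in the sense of Gale
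\cite{Gale}, with supplies $\alpha$ and demands $\beta$. Since the flow
on an edge never exceeds the total flow out of its source, the minimizer
exists by compactness. For general matrices this is the delicate step in
the least-squares proof of Farkas' lemma, where it amounts to showing
that a finitely generated cone is closed.
\end{remark}

\subsection{Discussion and consequences}

When b) fails, the proof writes down a counterexample to a).

\begin{example}
In Example~\ref{ex:graphs}, take $C=(1,1)$ and $\sigma=1$. The minimizer
is $k=(\frac23,\frac23)^\top$, with $p=(\frac13,0)^\top$ and
$q=(\frac13,\frac13)^\top$. For $\varepsilon=\frac13$, the pieces
\eqref{eq:test}, multiplied by $3$, are
\[
V_a(x)=2x_1^2+2x_2^2,\qquad V_b(x)=x_1^2+2x_2^2.
\]
They form a PCLF for $\G_1$ when $A_1x=(0,x_1)^\top$ and $A_2=0$. Their
sum increases from $3$ to $4$ when $A_1$ is applied to $(1,0)^\top$.
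\end{example}

The singular and repeated matrices in the proof are only a convenience.

\begin{corollary}
\label{cor:plane}
Statement a) of Theorem~\ref{thm:lp} holds as soon as it holds for all
systems of $M$ distinct invertible $2\times2$ matrices. The dimension
$2$ cannot be lowered to $1$.
\end{corollary}

\begin{proof}
If a) fails, so does b), and $\min\Phi>0$ for some edge of $\G'$. By
\eqref{eq:gap}, inequality \eqref{eq:last} is then violated for some
$\varepsilon>0$. Keep the corresponding pieces \eqref{eq:test}, and
multiply the matrices by a number $\theta<1$ close to $1$. The violation
persists, while every inequality of $\G$ becomes strict for $x\ne0$. By
compactness of the unit circle, both properties survive small
perturbations of the matrices. We can therefore make the matrices
distinct and invertible.

For the last claim, let $n=1$ and $V\sim\pclf(\G_1,\A)$. The loops of
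$\G_1$ give $|A_1|\le1$ and $|A_2|\le1$, so
$V_a+V_b\sim\pclf(\G_0,\A)$. Thus $C=(1,1)$ works for all scalar
systems, although $\G_1\not\le_\Sigma\G_0$ by Example~\ref{ex:graphs}.
\end{proof}

In the other direction, the inequalities in the proof of
b)~$\Rightarrow$~a) use neither linear dynamics nor quadratic pieces. So
a matrix $C$ that works for planar linear systems carries the
inequalities of $\G$ to those of $\G'$ for arbitrary maps and arbitrary
nonnegative pieces.

\section{Conclusions}
\label{sec:conclusions}

We have reproved the two theorems of \cite{PAAJ} from the definitions.
For the comparison theorem, one least-squares problem per edge of $\G'$
does all the work. If its value is zero, its minimizer is a row of
$K_\sigma$. Otherwise, its residuals define a planar system on which the
proposed conic combination fails. Comparisons that also compose the
pieces with the dynamics \cite{JJ} lie outside the ordering
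$\le_\Sigma$, and we leave open whether a similar argument applies to
them.

\end{document}
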